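\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\kb}{k_{\mathrm B}}
\newcommand{\E}{\mathbb E}
\newcommand{\Lg}{\mathcal L}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact velocity tails of ions under a correlated random force: cross sections, force spectrum and collisional phase locking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the high-velocity tail of the stationary distribution of ions that collide elastically with a thermal bath while driven by a time-correlated Gaussian force. We keep the full linear Boltzmann operator, with any mass ratio and a collision frequency growing like $v^\gamma$. For $0\le\gamma<2$ we prove that the tail is a stretched exponential of order $1+\gamma/2$, and we find its exact coefficient. The coefficient is fixed by the force spectrum at zero frequency if $\gamma\le2/3$, and by the maximum of the spectrum if $\gamma>2/3$. In the second regime, which contains hard spheres, rare grazing collisions lock the velocity to the phase of the force. For $\gamma>2$ the tail has the bath temperature. For $\gamma=2$ and exponential correlations we obtain the exact tail temperature, which leaves the bath value at a sharp threshold. None of these tails is of Druyvesteyn or Tsallis type.
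\end{abstract}

\keywords{Boltzmann equation, random force, non-Maxwellian distributions, large deviations}
\maketitle

\section{Introduction}

Ions in a dense plasma feel fluctuating fields between their collisions. Since thermonuclear reactions involve ions far above the thermal speed, much work has gone into finding how such fields change the tail of the velocity distribution~\cite{Coraddu,FQ,Bachari}.

Ferro and Quarati~\cite{FQ} argued that this tail is governed by the elastic cross section. They considered a force $F$ of finite relaxation time and three cross sections,
\begin{equation}
\sigma_0=\alpha_0v^{-1},\qquad \sigma_1=\alpha_1,\qquad \sigma_2=\alpha_2v .\label{sigmas}
\end{equation}
Their kinetic equation is a two-term approximation, in which $-d\ln f/dv$ is proportional to $v/(\kb T\pm\mathrm{const}\,F^2/\nu^2)$, with $\nu$ the collision frequency. It gives a Maxwellian at an effective temperature for $\sigma_0$, and returns to the bath temperature at large $v$ if $\nu$ is unbounded. Expanding its solution produces factors $\exp(-cv^4)$ and $\exp(-c'v^6)$, which they related to Tsallis statistics. Later accounts of suprathermal tails in random fields~\cite{Demaerel,Banik} also describe collisions by friction and diffusion.

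With the full collision integral, two kinds of forcing have been studied. For granular gases heated by white noise, van Noije and Ernst~\cite{NE} found the tail $\exp(-Av^{3/2})$ by neglecting the gain term. Ernst, Trizac and Barrat~\cite{ETB} extended this asymptotic analysis to $\nu\propto v^\gamma$, obtaining the order $1+\gamma/2$. The order $3/2$ was proved, without the sharp coefficient, in Refs.~\cite{GPV,BGP}. For a tracer in a constant field, Barbier and Trizac~\cite{BT} used Laplace's method in one dimension to describe the competition between field-driven and thermal tails, including a critical field in the borderline case.

We solve the problem for a Gaussian force with finite correlation time, proving matching upper and lower bounds. One might expect such a force to act on a fast ion as white noise with the Green--Kubo diffusion coefficient, since the ion needs many correlation times to reach its speed. We show that, among the stretched-exponential tails, this is correct in general only for $\gamma\le2/3$. Above that value the relevant coefficient is the peak of the force spectrum, which can be arbitrarily larger. To our knowledge this transition is new, as are the sharp bounds for correlated forces and the tail temperature for $\sigma_2$.

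In the first part of the paper (Sections~\ref{model}--\ref{lower}) we state the result and prove it for a general spectrum. In the second part we treat the borderline cross section $\sigma_2$ (Section~\ref{critical}) and draw the consequences for the model of Ref.~\cite{FQ} (Section~\ref{plasma}).

\section{Kinetic equation under a Gaussian random force}\label{model}

An ion of mass $m$ moves through particles of mass $M$ with velocity density $\mathcal M(w)\propto\exp(-M|w|^2/2\kb T)$, $w\in\mathbb R^3$. We set $\theta=\kb T/m$ and $\kappa=M/(m+M)$. A collision with relative velocity $g=v-w$ and outgoing direction $\Omega$ changes the ion velocity $v$ into
\begin{equation}
v'=(1-\kappa)v+\kappa w+\kappa|g|\Omega .\label{rule}
\end{equation}
The collision operator acts on observables as
\begin{equation}
Q\Phi(v)=\int\nu(|g|)\,b(\hat g\cdot\Omega)\,[\Phi(v')-\Phi(v)]\,\mathcal M(w)\,dw\,d\Omega .
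\end{equation}
The angular density $b$ is normalized and lies between two positive constants. The frequency $\nu(r)=nr\sigma(r)$, with $n$ the bath density, is continuous on $[0,\infty)$ and satisfies
\begin{equation}
\nu(r)\ge\nu_-r^\gamma,\qquad \lim_{r\to\infty}\nu(r)/r^\gamma=\lambda,\qquad \gamma\ge0,\quad\nu_->0 .
\end{equation}
The total collision rate of the ion is then $\bar\nu(v)\sim\lambda|v|^\gamma$. The cross sections~\eqref{sigmas} have $\gamma=0,1,2$.

Between collisions the velocity obeys $\dot V=a(t)$. The acceleration $a=F/m$ is a prescribed, centred, stationary Gaussian process with
\[
\E\,a_i(t)a_j(t')=\delta_{ij}C(t-t').
\]
We assume only that $C$ is continuous, integrable and not identically zero. Its power spectrum is $2D(\omega)$, and we write
\begin{equation}
D(\omega)=\int_0^\infty C(t)\cos\omega t\,dt,\qquad D_0=D(0),\qquad D_*=\max_\omega D(\omega).
\end{equation}
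Thus $D_0$ is the Green--Kubo coefficient. For each realization of the force, the law $f_a$ of $V(t)$ solves the linear Boltzmann equation
\begin{equation}
\frac{d}{dt}\int\Phi\,df_a=\int(a\cdot\nabla\Phi+Q\Phi)\,df_a .
\end{equation}
The observable distribution is the average of $f_a$ over the force.

\begin{theorem}
As $t\to\infty$, the averaged distribution converges in total variation to a limit $f$ that does not depend on the initial velocity. Let $G(R)=f(|v|>R)$ and $\beta=1+\gamma/2$. The following hold as $R\to\infty$.

(a) If $0\le\gamma\le2/3$, then $-R^{-\beta}\ln G(R)\to\beta^{-1}\sqrt{\lambda/D_0}$, the limit being $+\infty$ if $D_0=0$.

(b) If $2/3<\gamma<2$, then $-R^{-\beta}\ln G(R)\to\beta^{-1}\sqrt{\lambda/D_*}$.

(c) If $\gamma>2$, or if $\gamma=2$ and $D_*\le\lambda\theta^2$, then $-\ln G(R)\sim R^2/2\theta$. For $\gamma=2$ and any $D_*$, all limit points of $R^2/(-2\ln G)$ lie between $\theta$ and $\max(\theta,\sqrt{D_*/\lambda})$.

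(d) If $\gamma=2$ and $C(t)=(D_0/\tau)e^{-|t|/\tau}$, then
\begin{equation}
-\ln G(R)\sim\frac{R^2}{2\max(\theta,\theta_F)} .
\end{equation}
Here, with $J=4\lambda D_0\tau^2$,
\begin{equation}
\theta_F=\frac{1}{2\lambda\tau}\times
\begin{cases}\sqrt{1+2\sqrt J}-1,&J\le1/4,\\[2pt] \varphi'(y_*)/\varphi(y_*),&J>1/4 .\end{cases}\label{thetaF}
\end{equation}
The function $\varphi$ solves $\varphi''''-\varphi''+J\varphi=0$ with $\varphi(0)=\varphi'(0)=0$ and $\varphi''(0)=\varphi'''(0)=1$, and $y_*$ is the first positive zero of $\varphi''+\varphi'''$.
\end{theorem}

Throughout, $c$ and $c'$ denote positive constants that do not depend on $R$.

\section{Collisional drift and the stationary state}\label{tools}

We use the standard Lyapunov and coupling methods for Markov processes~\cite{MT}, conditionally on the force. Let $\Lg=\partial_t+a\cdot\nabla+Q$. Suppose that $\Phi(t,v)\ge0$, which may depend on the force path, satisfies $\Lg\Phi\le H(t)\Phi+B(t)$ with $B\ge0$. For an ion started at time $t_i$, Dynkin's formula, stopped on exit from large balls, and Fatou's lemma give
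\begin{equation}
\E[\Phi(t,V(t))\,|\,a]\le\Phi(t_i,V(t_i))\,e^{\int_{t_i}^tH}+\int_{t_i}^tB(t')\,e^{\int_{t'}^tH}dt' .\label{dynkin}
\end{equation}

By Eq.~\eqref{rule}, $|v'|\le|v|\,|(1-\kappa)\hat v+\kappa\Omega|+2|w|$. The angular average of $|(1-\kappa)\hat v+\kappa\Omega|$ is at most $1-c$. With $\langle v\rangle=(1+|v|^2)^{1/2}$ we therefore have
\[
Q\langle v\rangle\le-c|v|\bar\nu(v)+c'\langle v\rangle^\gamma\le-K\langle v\rangle+B_K .
\]
This holds for some $K>0$, and for every $K$ if $\gamma>0$. It excludes infinitely many collisions in a finite time and yields
\begin{equation}
\E[\langle V(t)\rangle\,|\,a]\le\langle V(t_i)\rangle+\frac{B_K}{K}+\int_{-\infty}^te^{-K(t-t')}|a(t')|\,dt' .\label{first}
\end{equation}

The rate of jumps $v\to v'$ has a density that is bounded below on bounded sets with $|v'-v|\ge1$. To see this, put $\Delta=(v'-v)/\kappa$. Every $\Omega$ with $\Omega\cdot\Delta\ge|\Delta|/2$ produces the jump, through $g=|\Delta|^2\Omega/(2\Omega\cdot\Delta)-\Delta$. This vector has $|\Delta|/2\le|g|\le|\Delta|$, and the Jacobian of $g\mapsto\Delta$ is $1-\Omega\cdot\hat g\le2$.

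Now take two ions under the same force, started at any two negative times. Call an integer $k\ge0$ good if both speeds at time $k$, and also $\int_k^{k+1}|a|$, are at most $r$. At a good time, paths with a single collision show that both laws at time $k+1$ dominate $c(r)$ times the uniform law on a fixed unit ball centred at distance $3r+2$ from the origin. The ions can then be made to merge with probability $c(r)>0$.

Given $\varepsilon>0$, Eq.~\eqref{first} provides an $r$ such that each $k$ is good with probability at least $1-\varepsilon$. At least half of the first $N$ integers are then good with probability at least $1-2\varepsilon$. So the two laws at times $t\ge N$ differ in total variation by at most $2\varepsilon+(1-c(r))^{N/2}$, uniformly in the starting times. As the force is stationary, this proves the convergence claimed in the theorem. From now on the ion starts at rest in the remote past. All our bounds are uniform in $t_i$ and hence pass to $G$.

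We next show that the gain term is negligible for exponential weights. Let $\psi$ have a continuous nondecreasing derivative with $0\le\psi'(r)\le sr$. For a vector $z$, put $u=v-z$ and $\Phi(v)=e^{\psi(|u|)}$. Energy conservation in the frame moving with velocity $z$ gives $|v'-z|^2\le|u|^2+(M/m)|w-z|^2$, so that
\begin{equation}
\Phi(v')/\Phi(v)\le\exp\left(sM|w-z|^2/2m\right).\label{dom}
\end{equation}
Consider any sequence of choices of $(\psi,s,z,u)$ along which $|u|\to\infty$, $|z|/|u|\to0$, and $\psi(|u|)-\psi(k|u|)\to\infty$ for each $k\in(0,1)$. Assume also one of the following:
\begin{itemize}
\item[(i)] $z=0$ and $\limsup s<1/\theta$;
\item[(ii)] $s\to0$ and $s|z|^2$ is bounded.
\end{itemize}
Then
\begin{equation}
Q\Phi(v)=-(1+o(1))\,\lambda|u|^\gamma\,\Phi(v).\label{loss}
\end{equation}
Indeed, pass to a subsequence with $\hat u\to e$. For fixed $w$ and $\Omega\ne e$ we have $|v'-z|/|u|\to|(1-\kappa)e+\kappa\Omega|<1$, so $\Phi(v')/\Phi(v)\to0$. Also $\nu(|g|)/|u|^\gamma\le c(1+|w|)^\gamma$. Under (i) or (ii), Eq.~\eqref{dom} thus supplies a majorant integrable against $\mathcal M$, and dominated convergence applies.

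Finally we average over the force. Let $\xi(t)$ be a centred Gaussian process whose covariance operator on $L^2(dt)$ has norm at most $\zeta<1$. If $\mu_j$ are the eigenvalues of that operator on $[t',t]$, then
\[
\E\exp\left(\tfrac12\int_{t'}^t|\xi|^2\right)=\prod_j(1-\mu_j)^{-1/2}\le\exp\left(\frac{\int_{t'}^t\E|\xi|^2}{2(1-\zeta)}\right).
\]
Combined with Eq.~\eqref{dynkin}, this gives the criterion behind all our upper bounds. If $B$ is a constant and
\begin{equation}
\Lg\Phi\le\left(\tfrac12|\xi(t)|^2-K\right)\Phi+B,\qquad \E|\xi(t)|^2\le(1-\zeta)K,\label{crit}
\end{equation}
then
\begin{equation}
\E\,\Phi(t,V(t))\le\sup_a\Phi(t_i,0)+2B/K .\label{crit2}
\end{equation}

\section{Upper bounds on the tail}\label{upper}

For $D>0$ and $0<\zeta<1$ put $\mu=\zeta\sqrt{\lambda/D}$. Whenever $\psi'(r)\le\mu r^{\gamma/2}$, Young's inequality gives, for any vector $X$,
\begin{equation}
\psi'(r)|X|\le\frac{\zeta}{4D}|X|^2+\zeta\lambda r^\gamma .\label{young}
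\end{equation}

\subsection{The bound set by the peak of the spectrum}

Let $\gamma>0$, $D=D_*$ and $0<s<1/\theta$. Take $\Phi=e^{\psi(|v|)}$ with $\psi(0)=0$ and $\psi'(r)=\min(sr,\mu r^{\gamma/2})$. By Eqs.~\eqref{loss} and~\eqref{young}, at large $|v|$,
\[
\Lg\Phi\le\left[\frac{\zeta|a|^2}{4D_*}-(1-\zeta-o(1))\lambda|v|^\gamma\right]\Phi .
\]
Hence the first condition in~\eqref{crit} holds with $\xi=\sqrt{\zeta/2D_*}\,a$, for arbitrarily large $K$ and a suitable $B$. The covariance of $\xi$ has norm $\zeta$, since convolution with $C$ has norm $2D_*$. Equation~\eqref{crit2} gives $G(R)\le c\,e^{-\psi(R)}$.

At large $R$, $\psi(R)$ is asymptotic to $\mu R^\beta/\beta$ if $\gamma<2$, to $\min(s,\mu)R^2/2$ if $\gamma=2$, and to $sR^2/2$ if $\gamma>2$. Letting $\zeta\to1$ and $s\to1/\theta$ proves the upper bounds on $G$ in (b) and (c).

\subsection{Removal of the oscillating force for $\gamma\le2/3$}

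Here we pass to a frame that follows the rapid part of the motion. Fix $D>D_0$ and $\zeta,\delta\in(0,1)$. For a cutoff frequency $\omega_c>0$ define
\[
Y(t)=\int_{-\infty}^te^{-\omega_c(t-t')}a(t')\,dt',\qquad\text{so that}\qquad a=\omega_cY+\dot Y .
\]
Each component of $\omega_cY$ has spectrum $2D(\omega)\omega_c^2/(\omega_c^2+\omega^2)$ and variance at most $\omega_cD_*$. For small $\omega_c$ this spectrum is everywhere below $2D$. The spectra of $Y$ and $\dot Y$ are bounded and integrable.

Let $L=\Lambda R^{\gamma/2}$, with a constant $\Lambda$ to be chosen. Let $Z$ be the radial projection of $Y$ onto the ball of radius $L$, and let $U=V-Z$. The map $Y\mapsto Y-Z$ is $1$-Lipschitz and vanishes on that ball. Between collisions, therefore,
\begin{equation}
|\dot U|\le|\omega_cY|+|\dot Y|\,\mathbf 1_{|Y|>L}\le|\omega_cY|+|Y||\dot Y|/L .\label{Udot}
\end{equation}
Take $\Phi=e^{\psi(|v-Z(t)|)}$, where $\psi(0)=0$ and
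\[
\psi'(r)=\min\left(sr,\ \mu r^{\gamma/2},\ \mu R^{\gamma/2}\right),\qquad s=\mu(\delta R)^{\gamma/2-1}.
\]
The essential point is that
\begin{equation}
sL^2=O(R^{3\gamma/2-1})
\end{equation}
stays bounded precisely when $\gamma\le2/3$. Case (ii) of Eq.~\eqref{loss} then applies. For large $R$ it gives $Q\Phi\le-\frac12(1+\zeta)\lambda|u|^\gamma\Phi$ whenever $u=v-Z$ has $|u|\ge\delta R$. For $|u|<\delta R$, Eq.~\eqref{dom} gives $Q\Phi\le cR^\gamma e^{\psi(\delta R)}$.

We apply Eq.~\eqref{young} to the first term on the right of Eq.~\eqref{Udot}, and the bound $\psi'\le\mu L/\Lambda$ to the second. This yields the first condition in~\eqref{crit}, with
\[
\xi=\left(\sqrt{\frac{\zeta}{2D}}\,\omega_cY,\ \sqrt{\frac\mu\Lambda}\,Y,\ \sqrt{\frac\mu\Lambda}\,\dot Y\right),\qquad K=\frac{(1-\zeta)\lambda}{2},\qquad B=c'R^\gamma e^{\psi(\delta R)} .
\]
The covariance norm of $\xi$ is at most the sum of those of its three entries. Choose first $\omega_c$ small and then $\Lambda$ large, both independently of $R$. The norm is then at most $(1+\zeta)/2$, and $\E|\xi|^2\le(1-\zeta)K/2$. So the criterion holds with $(1+\zeta)/2$ in place of $\zeta$.

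Since $\Phi(t_i,0)\le e^{sL^2/2}$ is bounded and $|U|\ge|V|-L$, we obtain
\[
G(R)\le cR^\gamma e^{\psi(\delta R)-\psi(R-L)}=\exp\left[-\frac\mu\beta\left(1-\delta^\beta+o(1)\right)R^\beta\right].
\]
Letting $\delta\to0$, $\zeta\to1$ and $D\to D_0$ proves the upper bound in (a), including the case $D_0=0$.

\section{Trajectories that populate the tail}\label{lower}

The lower bounds come from prescribing the collisions. Divide a time interval into slots of length $h$. Suppose that a chosen class of collisions has rate at least $\pi_k$ in slot $k$, and that $\bar\nu(V(t))\le\nu^+(t)$ on all trajectories made of such collisions. The probability of exactly one collision per slot, each in its class, is then at least
\begin{equation}
\exp\left(-\int\nu^+dt\right)\prod_k(h\pi_k).\label{slots}
\end{equation}

We also prescribe a fluctuation of the force. For a bounded integrable vector function $p$, let $\alpha=C*p$ and $\Sigma=\int p\cdot\alpha\,dt$. Let $\tilde{\mathbb P}$ describe the dynamics under the force $\alpha+\tilde a$, where $\tilde a$ has the original law. The Cameron--Martin formula~\cite{Bogachev} states that, for every event $\mathcal E$,
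\[
\mathbb P(\mathcal E)=\tilde\E\left[\mathbf 1_{\mathcal E}\exp\left(-\int p\cdot\tilde a\,dt-\Sigma/2\right)\right].
\]
Call a bound \emph{typical} if its $\tilde{\mathbb P}$-probability tends to one as $R\to\infty$. The variance of $\int p\cdot\tilde a$ is $\Sigma$, so this integral is typically $o(\Sigma)$ when $\Sigma\to\infty$. By Eq.~\eqref{first}, the speed at a given time is typically $o(R)$ if $\sup|\alpha|=o(R)$. The same holds if $\sup|\alpha|=O(R)$ and $\gamma>0$, because $K$ is then arbitrary.

Suppose that, given a typical force and initial speed, the ion exceeds speed $R$ at a fixed later time with probability at least $\Pi$. It follows that
\begin{equation}
-\ln G(R)\le(1+o(1))\,\Sigma/2-\ln\Pi .\label{CM}
\end{equation}

\subsection{Free flight}

Let $\gamma<2$, and choose a frequency $\omega$ with $D:=D(\omega)>0$. Put $e(t)=(\cos\omega t,\sin\omega t,0)$. Let $x(y)$, $0\le y\le y_1$, be the strictly increasing solution of
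\[
x'=2\sqrt{\lambda D}\,x^{\gamma/2},\qquad x(0)=0,\qquad x(y_1)=1+\delta .
\]
Set $t_*=R^{1-\gamma/2}$ and $t_1=y_1t_*$. With $\phi=x'\mathbf 1_{[0,y_1]}$, choose
\[
p(t)=\frac{R}{2Dt_*}\,\phi(t/t_*)\,e(t).
\]
Because $C$ is even, $C*e=2De$. Hence
\begin{equation}
\int|\alpha-2Dp|\,dt\le\frac R{2D}\int|C(t')|\,\|\phi(\cdot-t'/t_*)-\phi\|_{L^1}\,dt'=o(R).\label{approx}
\end{equation}
Moreover $\sup|\alpha|=O(R^{\gamma/2})=o(R)$, and Eq.~\eqref{approx} gives
\[
\Sigma/2=R^\beta\left[\int_0^{y_1}\frac{x'^2}{4D}\,dy+o(1)\right].
\]

Take first $\omega=0$. By the ergodic theorem $t^{-1}\int_0^t\tilde a$ converges almost surely. The limit is zero, since the variance is $O(1/t)$. Thus $\sup_{t\le t_1}|\int_0^t\tilde a|$ is typically $o(t_*)$, and $t_*\le R$.

If no collision occurs in $[0,t_1]$, then $V(t)=Rx(t/t_*)e+o(R)$ uniformly, and $|V(t_1)|>R$. This happens with probability $\Pi$ given by
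\begin{equation}
-\ln\Pi=R^\beta\left[\lambda\int_0^{y_1}x^\gamma dy+o(1)\right].\label{survival}
\end{equation}
Equation~\eqref{CM} now yields
\begin{equation}
\limsup_{R\to\infty}\frac{-\ln G(R)}{R^\beta}\le\int_0^{y_1}\left(\frac{x'^2}{4D}+\lambda x^\gamma\right)dy=\frac{(1+\delta)^\beta}{\beta}\sqrt{\frac\lambda D}\ .\label{action}
\end{equation}
Letting $\delta\to0$ completes the proof of (a).

\subsection{Collisional phase locking for $\gamma>2/3$}

Now choose $\omega$ with $D(\omega)=D_*$. If $\omega\ne0$ the force $\alpha$ rotates, and a free ion gains little speed from it. We make the velocity rotate with the force by means of collisions. Favourably directed collisions are a familiar idea in high-frequency discharges~\cite{Raizer} and in the field-driven Lorentz gas~\cite{KR}. What must be shown here is that they waste neither speed nor probability at leading order.

Divide $[0,t_1]$ into $N=\lceil t_*^2\ln R\rceil$ slots of length $h=t_1/N$, so that $ht_*\to0$. Let $\eta=R^{-3}$. In each slot we require exactly one collision, with
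\[
|w|\le\eta,\qquad|\Omega-e(t)|\le\eta .
\]
Such collisions have rate at least $c\eta^{5+\gamma}$ at every velocity. By Eq.~\eqref{rule}, they act as
\begin{equation}
v\mapsto(1-\kappa)v+\kappa|v|e(t),\label{steer}
\end{equation}
up to a remainder of size at most $\eta(2+|v|)$. The map~\eqref{steer} has three properties: it does not increase $|v|$, it does not decrease $v\cdot e$, and it multiplies $|v\times e|$ by $1-\kappa$.

Typically $|V(0)|=o(R)$ and $\int_0^{t_1}|\tilde a|=o(R)$, the latter because $t_*=o(R)$. The first property, together with $N\eta\to0$ and Eq.~\eqref{approx}, gives
\begin{equation}
|V(t)|\le Rx(t/t_*)+o(R).\label{speed}
\end{equation}
In particular, the remainders sum to $O(N\eta R)=o(1)$.

Let $V_\perp=|V\times e|$, and let $q_k$ be its value at the start of slot $k=0,\dots,N-1$. Let $d_k$ be the integral of $|a|+|\omega||V|$ over that slot, plus the size of the remainder of its collision. By the third property,
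\[
V_\perp\le q_k+d_k\quad\text{in slot }k,\qquad q_{k+1}\le(1-\kappa)q_k+d_k .
\]
Summation gives $\kappa\sum q_k\le q_0+\sum d_k=O(Rt_*)$. Therefore
\[
\int_0^{t_1}V_\perp\,dt\le h\sum_k(q_k+d_k)=O(ht_*R)=o(R).
\]
Between collisions, $\frac{d}{dt}(V\cdot e)\ge a\cdot e-|\omega|V_\perp$. The second property and Eq.~\eqref{approx} then give
\[
V(t_1)\cdot e(t_1)\ge(1+\delta)R-o(R)>R .
\]

By Eqs.~\eqref{slots} and~\eqref{speed}, $-\ln\Pi$ is at most the right side of Eq.~\eqref{survival} plus
\begin{equation}
-N\ln(ch\eta^{5+\gamma})=O(R^{2-\gamma}\ln^2R).
\end{equation}
This is $o(R^{1+\gamma/2})$ when $\gamma>2/3$. Equation~\eqref{action} thus holds with $D=D_*$, and (b) is proved.

\subsection{Thermal cascade}

For every $\gamma\ge0$ the tail is at least thermal:
\begin{equation}
\limsup_{R\to\infty}\,[-R^{-2}\ln G(R)]\le1/2\theta .\label{thermal}
\end{equation}
To prove this we reverse the slowing down of a fast ion, without shifting the force.

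Fix $\rho>1$ with $1/\rho>|1-2\kappa|$. Some collision with a particle at rest divides the ion speed by $\rho$. Inverting it, we find for each unit vector $\hat v$ a pair $(w_*,\Omega_*)$ that leaves the bath particle at rest and the ion with speed $\rho$. The conservation laws give $M|w_*|^2=m(\rho^2-1)$ and $|\hat v-w_*|=\rho$.

For $|v|\ge2$, call a collision a \emph{boost} if $\bigl|w-|v|w_*\bigr|\le1$ and $|\Omega-\Omega_*|\le1/|v|$. A boost gives $\bigl||v'|-\rho|v|\bigr|\le2+\rho$, and boosts occur at a rate at least
\[
\exp\left[-(\rho^2-1)|v|^2/2\theta-c|v|\right].
\]

By Eq.~\eqref{first}, there is a constant $r$ such that $|V(0)|\le r$ and $\int_0^1|a|\le r$ with probability at least $1/2$. For $0<\delta<1/2$ let
\[
r_k=(1+2\delta)R\rho^{k-N},\qquad k=0,\dots,N,
\]
where $N=O(\ln R)$ is chosen so that $r_0$ lies in a fixed interval $[r_*,\rho r_*)$ with $r_*\ge2r+1$.

Take $N+1$ slots of length $R^{-\gamma-1}$. In the first, require one collision that lands in the shell $r_0\le|v'|\le r_0+1$. By Section~\ref{tools} its rate is bounded below. In each of the others, require one boost.

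At stage $k$, the ratio of the speed to its nominal value $r_k$ changes by at most $c'/r_k$, with $c'$ independent of $r_*$. For large $r_*$ this ratio therefore stays within $1\pm\delta$, and the final speed exceeds $R$. Equation~\eqref{slots} gives
\[
-\ln G(R)\le\frac{(1+\delta)^2}{2\theta}\sum_{k<N}(r_{k+1}^2-r_k^2)+O(R).
\]
The sum is at most $(1+2\delta)^2R^2$. This proves Eq.~\eqref{thermal} and completes (c).

\section{Effect of the correlation time on the tail temperature}\label{critical}

For $\gamma=2$ the acceleration takes a time of order one, and the shape of $C$ matters. Let $C(t)=(D_0/\tau)e^{-|t|/\tau}$. We first construct a scalar function $p$ on an interval $(-t_0,0]$, with $t_0\le\infty$, extended by zero outside it. With $\alpha=C*p$, it will satisfy on that interval
\begin{equation}
\dot p=2\lambda x,\qquad\dot x=\alpha,\qquad p,x,\alpha>0 .\label{EL}
\end{equation}
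In addition, $p$, $x$ and $p/\alpha$ will be bounded, $p$ and $x$ will vanish at $-t_0$, $p/x$ will be increasing, and $x(0)/p(0)=\theta_F$.

The function $C*p$ is the unique solution of $\alpha-\tau^2\ddot\alpha=2D_0p$ with $\alpha+\tau\dot\alpha=0$ at $0$ and $\alpha-\tau\dot\alpha=0$ at $-t_0$. If $t_0=\infty$, the latter condition is replaced by boundedness. In the variable $y=t/\tau$, the problem~\eqref{EL} therefore becomes
\[
\varphi''''-\varphi''+J\varphi=0,
\]
with $\varphi''+\varphi'''=0$ at the right end and $\varphi=\varphi'=\varphi''-\varphi'''=0$ at the left end. Monotonicity of $p/x$ means that $W=\varphi'^2-\varphi\varphi''\ge0$.

For $J<1/4$, let $k_1<k_2$ be the positive roots of $k^4-k^2+J=0$. On $y\le0$ take
\[
\varphi=k_2^2(1+k_2)e^{k_1y}-k_1^2(1+k_1)e^{k_2y}.
\]
The boundary conditions hold and $\varphi''>0$, so $\varphi'$ and $\varphi$ are positive. Also $W$ is a positive multiple of $e^{(k_1+k_2)y}$. Using $k_1^2+k_2^2=1$ and $k_1k_2=\sqrt J$, we find
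\[
\varphi'(0)/\varphi(0)=k_1+k_2-1=\sqrt{1+2\sqrt J}-1 .
\]
For $J=1/4$ the same statements hold with $k_1=k_2=k=2^{-1/2}$ and $\varphi=[(2+3k)/(k+k^2)-y]e^{ky}$. In both cases $p(t)=\varphi(t/\tau)$ decays exponentially in the past, and $\varphi/\varphi''$ is bounded.

For $J>1/4$, take the function $\varphi$ of the theorem. As long as $\varphi''+\varphi'''>0$, the function $e^y\varphi''$ increases, so $\varphi''$, $\varphi'$ and $\varphi$ are positive. No characteristic root is real, so $\varphi$ eventually changes sign. Hence $y_*$ exists. Furthermore $W(0)=W'(0)=0$ and
\[
W''=(\varphi''-\varphi/2)^2+(J-1/4)\varphi^2\ge0,
\]
so $W\ge0$. We set $t_0=\tau y_*$ and $p(t)=\varphi(y_*+t/\tau)$. This completes the construction, and we normalize it by $x(0)=1$.

For the lower bound on $G$, shift the force using $(1+\delta)R\,p(t)e$, with $e$ a fixed unit vector. Choose a finite $t_1\le t_0$ with $(1+\delta)(1-x(-t_1))>1$, and forbid collisions in $[-t_1,0]$. Typically,
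\[
V(t)=(1+\delta)R\,[x(t)-x(-t_1)]\,e+o(R),
\]
so that $|V(0)|>R$. Equations~\eqref{CM} and~\eqref{EL} give
\[
\limsup_{R\to\infty}\frac{-\ln G(R)}{(1+\delta)^2R^2}\le\int_{-t_0}^0\left(\tfrac12p\alpha+\lambda x^2\right)dt=\tfrac12\int_{-t_0}^0\frac{d(px)}{dt}\,dt=\frac1{2\theta_F}.
\]
Together with Eq.~\eqref{thermal}, this is the lower bound in (d).

For the upper bound, define $s_0=p/x$ and $\chi_0=p/\alpha$ on $(-t_0,0]$, and set both to zero at earlier times. The function $s_0$ is Lipschitz and at most $s_0(0)=1/\theta_F$. On $(-t_0,0]$ it obeys $\dot s_0=2\lambda-s_0^2/\chi_0$. Young's inequality therefore gives, for $t\le0$ and all $r\ge0$,
\begin{equation}
\tfrac12\dot s_0r^2+s_0r|a|\le\lambda r^2+\tfrac12\chi_0|a|^2 .\label{HJ}
\end{equation}
The symmetric positive kernel $\sqrt{\chi_0(t)}\,C(t-t')\sqrt{\chi_0(t')}$ maps the positive function $\sqrt{\chi_0}\,\alpha$ to itself. By Schur's test~\cite{HS}, its operator norm is at most one.

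Take $0<\zeta<\min(1,\theta_F/\theta)$ and a small constant $s_1>0$. Put
\[
s(t)=\zeta s_0(t)+s_1,\qquad\chi(t)=\zeta\chi_0(t)+\frac{s_1^2}{(1-\zeta)\lambda},\qquad\Phi=e^{s(t)|v|^2/2}.
\]
For small $s_1$ we have $\sup s<1/\theta$. The covariance norm of $\xi=\sqrt\chi\,a$ is at most $\zeta+2D_0s_1^2/[(1-\zeta)\lambda]$, which is then less than one. Equation~\eqref{HJ}, with Young's inequality applied to the term $s_1|v||a|$, gives
\[
(\partial_t+a\cdot\nabla)\Phi\le\left[\tfrac12|\xi|^2+\tfrac12(1+\zeta)\lambda|v|^2\right]\Phi .
\]
Case (i) of Eq.~\eqref{loss} holds uniformly in $t$, so~\eqref{crit} is satisfied for all large $K$. Evaluating Eq.~\eqref{crit2} at $t=0$ gives $G(R)\le c\exp(-\zeta R^2/2\theta_F)$. Letting $\zeta\to\min(1,\theta_F/\theta)$ proves (d), and with it the theorem.

\section{Cross sections of dense plasmas and reaction rates}\label{plasma}

For the first two cross sections in Eq.~\eqref{sigmas}, the theorem gives
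\begin{equation}
\sigma_0:\quad-\ln G\sim\sqrt{\frac{n\alpha_0}{D_0}}\;R,\qquad\qquad
\sigma_1:\quad-\ln G\sim\frac23\sqrt{\frac{n\alpha_1}{D_*}}\;R^{3/2},
\end{equation}
where $D_0>0$ is assumed in the first formula. Both tails are heavier than any Maxwellian, however weak the force, whereas the two-term equation predicts Gaussian decay.

The difference between $D_0$ and $D_*$ matters for oscillating fields. For example, $C(t)=C_0e^{-|t|/\tau}\cos\omega_pt$ has
\[
D_0=\frac{C_0\tau}{1+\omega_p^2\tau^2},\qquad D_*>\frac{C_0\tau}{2}.
\]
With hard spheres, the white-noise approximation then overestimates $-\ln G$ by a factor exceeding $[(1+\omega_p^2\tau^2)/2]^{1/2}$. Even a force with $D_0=0$, which causes no velocity diffusion of a free ion, produces a tail of order $3/2$.

The cross section $\sigma_2$ has $\gamma=2$ and $\lambda=n\alpha_2$. So does the combined frequency $\nu^2=\nu_0^2+\nu_1^2+\nu_2^2$ of Ref.~\cite{FQ}, where $\nu_j=nv\sigma_j$. For exponential correlations the tail temperature is $\max(T,m\theta_F/\kb)$. When $J\le1/4$, it exceeds $T$ if and only if
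\begin{equation}
D_0>\lambda\theta^2(1+\lambda\tau\theta)^2 .
\end{equation}

The theorem also restricts the link with non-extensive statistics. The upper bounds exclude a power law, and hence a Tsallis tail with $q>1$. Equation~\eqref{thermal} excludes the bounded support of the case $q<1$, as well as depleting factors $\exp(-cv^4)$ and $\exp(-c'v^6)$. In this model such forms can only be approximations over a bounded range of speeds.

Finally, consider the barrier factor $e^{-v_G/|v|}$ for a reaction on a target at rest, where $v_G$ is the Gamow velocity. Its mean is $\int_0^\infty G(R)\,v_GR^{-2}e^{-v_G/R}dR$. In cases (a) and (b), with $D=D_0>0$ and $D=D_*$ respectively, Laplace's method gives
\begin{equation}
-\ln\int e^{-v_G/|v|}df\sim\left(1+\frac1\beta\right)\left(\frac\lambda D\right)^{\frac1{2+2\beta}}v_G^{\frac\beta{1+\beta}},\qquad v_G\to\infty .
\end{equation}
The Maxwellian exponent $2/3$ is replaced by $1/2$ for $\sigma_0$ and by $3/5$ for $\sigma_1$.

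\section{Conclusions}

We have obtained the leading term of the logarithm of the velocity tail from the full linear Boltzmann equation with a correlated Gaussian force. The cross section fixes the order of the tail, and it also selects the frequency of the force that feeds it. For $\gamma\le2/3$ only zero frequency counts. For $2/3<\gamma<2$, collisions lock the ion to the strongest frequency. At $\gamma=2$ the force competes with the bath, and for $\gamma>2$ the bath prevails.

Two cases are only bounded here: $\gamma\le2/3$ with $D_0=0$, and $\gamma=2$ with $D_*>\lambda\theta^2$ and non-exponential correlations. We have not computed prefactors or the speed at which the asymptotic regime begins, so no numerical correction to a stellar reaction rate is claimed. The force is external and has no back reaction, and the driven ions collide only with the bath. Coulomb scattering, non-Gaussian microfields and the quantum tails also discussed in Ref.~\cite{FQ} lie outside the present analysis.

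\end{document}
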